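\documentclass[11pt]{amsart}
\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\HBI}{\mathcal H_B\mathcal I}
\newcommand{\LI}{\mathcal{LI}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
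\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{The abelianizations and cup products of handlebody Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 3$, we compute the integral abelianizations of the two Torelli subgroups $\HI_{g,p}^b$ and $\HBI_{g,p}^b$ of the handlebody group. We then determine the kernel of the cup product on their entire first rational cohomology. This proves conjectures of Holden, who studied the classes coming from Johnson homomorphisms. Her calculation required $g\geq 6$ for the first group and left one irreducible summand undecided for the second. For $\HI_{g,p}^b$ the range $g\geq 3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Torelli subgroups of the mapping class group and of $\Aut(F_g)$}
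Write $\Sigma_{g,p}^b$ for a closed oriented genus $g$ surface with $p$ marked points and $b$ marked disks, where $p+b\leq 1$. Its Torelli group $\cI_{g,p}^b$ is the kernel of the action $\Psi$ of the mapping class group on $H:=H_1(\Sigma_{g,p}^b;\Z)$. For $g\geq 3$, Johnson \cite{JohnsonIII} showed that the abelianization of $\cI_{g,p}^b$ is detected by the Johnson homomorphism $\tau$ and the Birman--Craggs--Johnson homomorphism $\sigma$. Cup products of degree one classes were computed by Hain \cite{Hain}, Morita \cite{MoritaLinear} and Habegger--Sorger \cite{HS}. The free group analogues are the subgroups $IA_g\subset\Aut(F_g)$ and $OA_g\subset\operatorname{Out}(F_g)$ acting trivially on $H_1(F_g)$. Their abelianizations are given by a Johnson homomorphism $J$, and their cup products were computed by Pettet \cite{Pettet}.

\subsection{Torelli subgroups of the handlebody group}
Let $\mathcal V$ be a handlebody bounded by $\Sigma_{g,p}^b$, and let $\cH_{g,p}^b$ be the group of mapping classes that extend over $\mathcal V$. Following Holden \cite{Holden}, we write $\HI_{g,p}^b$ and $\HBI_{g,p}^b$ for the kernels of its actions on $H$ and on $V:=H_1(\mathcal V;\Z)$. We write $\HK_{g,p}^b$ for its intersection with the Johnson kernel $\cK_{g,p}^b:=\ker(\tau)$.

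Omori \cite{Omori} found normal generators for both Torelli subgroups. Holden \cite{Holden} studied the cup products of those classes that come from $\tau$, $J$ and $\Psi$, and conjectured that for $g\gg0$ there are no other rational classes of degree one. In \cite{HoldenBCJ} she computed $\sigma(\HI_g^1)$ and $\sigma(\HK_g^1)$. As far as we know, it had not been shown in any genus $g\geq3$ that $H_1(\HI_{g,p}^b;\Q)$ is finite dimensional.

\subsection{Results for $\HI_{g,p}^b$}
Our first theorem proves \cite[Conjectures 1.1 and 1.3]{Holden}. It also implies \cite[Conjecture 1.1]{HoldenBCJ}; see Corollary \ref{cor:mod2}.

\begin{maintheorem}\label{thm:A}
For $g\geq 3$, the map $H_1(\HI_{g,p}^b;\Z)\to H_1(\cI_{g,p}^b;\Z)$ is injective, and
\[H_1(\HI_{g,p}^b;\Z)\cong\tau(\HI_{g,p}^b)\oplus\sigma(\HK_{g,p}^b).\]
The first summand is free abelian. The second is $(\Z/2)^d$, where $d=(3g^2+g)/2-1+b$.
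\end{maintheorem}

For partitions $\lambda$ and $\mu$, let $[\lambda;\mu]$ be the irreducible representation of $\GL(V_\Q)$ with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$. We set it equal to zero if $\lambda$ and $\mu$ have more than $g$ parts in total. Its dual is $[\mu;\lambda]$. We use the same symbol for its restriction to $\SL_g(\Q)$.

\begin{maintheorem}\label{thm:B}
For $g\geq 3$, the kernel of the cup product
\[\cup\colon\ext^2H^1(\HI_{g,p}^b;\Q)\to H^2(\HI_{g,p}^b;\Q)\]
is the $\SL_g(\Q)$ representation given in Table \ref{table}.
\end{maintheorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Module} & $\HI_g$ & $\HI_{g,1}$ & $\HI_g^1$\\ \hline
$[0;0]$ & 1&1&2\\
$[1;1]$ & 1&2&2\\
each of $[11;0]$, $[0;11]$ & 0&1&1\\
each of $[2;0]$, $[22;0]$, $[21;1]$, $[1;21]$, $[2;2]$ & 1&1&1\\
$[11;11]$ (zero when $g=3$) & 1&1&1\\ \hline
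\end{tabular}
\medskip
\caption{Multiplicities in $\ker(\cup)$}\label{table}
\end{table}

For $g\geq 6$, these multiplicities were found in \cite[Theorem A]{Holden} for the classes pulled back by $\tau$. Theorem \ref{thm:B} covers all of $H^1$ and adds the genera $3,4,5$. Its proof does not use that theorem.

\subsection{Results for $\HBI_{g,p}^b$}
Holden's homomorphism $\Theta=(J,\Psi)$ maps $\HBI_{g,p}^b$ onto
\[W:=(\ext^2V\otimes V^*)\oplus\Sym^2(V^*)\]
when $p+b=1$, and onto $\overline W:=W/V$ when $p=b=0$.

\begin{maintheorem}\label{thm:C}
For $g\geq 3$, the map $\Theta$ identifies $H_1(\HBI_{g,p}^b;\Z)$ with $W$ if $p+b=1$ and with $\overline W$ if $p=b=0$. The kernel of the cup product on $\ext^2H^1(\HBI_{g,p}^b;\Q)$ is
\[\begin{cases}[1;21]\oplus[11;1]\oplus[0;11]\oplus[1;0]&(p+b=1),\\ [1;21]\oplus[11;1]&(p=b=0).\end{cases}\]
\end{maintheorem}

The first assertion is an integral form of \cite[Conjecture 1.2]{Holden}. The module $[11;1]$ is the one left undecided in \cite[Theorem B]{Holden}, where it is called $\Phi_{0,1,0,\dots,0,1}$ (or $\Phi_{0,2}$ if $g=3$). It lies in the kernel, as was conjectured there.

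\subsection{Low genus and the rest of $H^2$}
The next theorem shows that the range in Theorems \ref{thm:A} and \ref{thm:B} cannot be enlarged.

\begin{maintheorem}\label{thm:D}
The space $H_1(\HI_{2,p}^b;\Q)$ is infinite dimensional. For $g\geq 3$, the map $H_2(\HI_g^1;\Z)\to H_2(IA_g;\Z)$ is surjective. The groups $H_2(\HI_{3,p}^b;\Z)$ and $H_2(\HBI_{3,p}^b;\Z)$ are not finitely generated.
\end{maintheorem}

We do not decide whether cup products span $H^2(\HI_g^1;\Q)$ for large $g$. By Theorem \ref{thm:D}, this would imply that $H_2(IA_g;\Q)$ is finite dimensional, which we believe is open. For the corresponding results on $\cI_g^1$, see \cite{MP,Gaifullin}.

\subsection{Proof outline for Theorem \ref{thm:A}}
Since $H_1(IA_g)$ is known, the problem is to compute the coinvariants $N$ of the kernel of $\HI_g^1\to IA_g$. By a theorem of Pitsch \cite{Pitsch}, $N$ is generated by bounding pair maps about meridians. In Section \ref{sec:relations} we label these by homological data and record some lantern relations. This step follows Johnson \cite{JohnsonConj,JohnsonIII}; see \cite{BMP} for a recent argument of this kind for $\cI_g^1$. In Section \ref{sec:N} we show that the relations force the generators to depend multilinearly on their labels. The main tool is Lemma \ref{lem:key}, which converts linearity in one variable into linearity in another. Section \ref{sec:H1} completes the proof.

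\subsection{Proof outline for Theorems \ref{thm:B} and \ref{thm:C}}
As in \cite{Hain,Pettet,Holden}, we bound $\ker(\cup)$ from below with the second Johnson homomorphism and from above with abelian cycles. We factor the bracket map through a contraction $c$. In Section \ref{sec:upper} we show that $\ker(c)$ is spanned by pairs of orthogonal $3$-planes and that these pairs come from abelian cycles. This treats all $g\geq3$ without a search for highest weight vectors. Orthogonal pairs also appear in work of Faes--Massuyeau--Sato \cite{FMS} on $\cI_g^1$. Section \ref{sec:cup} identifies the image of the bracket. In Section \ref{sec:HBI} we deduce Theorem \ref{thm:C} from the calculation of $N$ and Holden's idea of applying $\tau$ to $\ker(\Theta)$. Theorem \ref{thm:D} is proved in Section \ref{sec:low}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We assume $g\geq3$ unless we say otherwise. Groups written without indices have one marked disk, so $\HI=\HI_g^1$. Let $\omega$ be the intersection form and let $L:=\ker(H\to V)$. Then $L$ is Lagrangian and $L\cong V^*$. A \emph{meridian} is a simple closed curve that bounds a disk in $\mathcal V$. A \emph{partial basis} of a lattice is a tuple that extends to a basis.

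An \emph{adapted basis} is a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$ with all $b_i\in L$. A sublattice $B\subset H$ is \emph{admissible of genus $h$} if it has rank $2h$, the form $\omega|_B$ is unimodular, and $B\cap L$ has rank $h$. In that case $B^\perp$ is admissible, and adapted bases of $B$ and $B^\perp$ combine to one of $H$. We let $\omega_B\in\ext^2B$ be the bivector of $\omega|_B$, and we abbreviate $\omega_H$ to $\omega$ and $a_i\wedge b_i$ to $\omega_i$.

\subsection{Handlebody groups}
In every genus, $\Psi(\cH)$ is the full stabilizer $P$ of $L$ in $\Sp(H)$ \cite{Birman,Hirose}. So $P=\cH/\HI$ acts transitively on adapted bases. The subgroup $\Psi(\HBI)$ is the abelian group $\ker(P\to\GL(V))\cong\Sym^2(V^*)$.

Let $\alpha\colon\cH\to\Aut(F_g)$ be the action on $\pi_1(\mathcal V)$. The \emph{Luft--Torelli group} is $\LI:=\HI\cap\ker(\alpha)$. A \emph{meridian bounding pair} is a pair $(\gamma,\gamma')$ of disjoint, nonisotopic, homologous nonseparating meridians.

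\begin{theorem}[{Pitsch \cite{Pitsch}; see \cite[\S2.1]{Omori}}]\label{thm:pitsch}
For $g\geq3$, we have $\alpha(\HI)=IA_g$, and $\LI$ is generated by the maps $T_\gamma T_{\gamma'}^{-1}$ for meridian bounding pairs $(\gamma,\gamma')$.
\end{theorem}

Let $T_\partial$ be the twist about the marked disk, and let $\Delta\subset\HI$ be the disk pushing subgroup. Then $\Delta/\langle T_\partial\rangle\cong\pi_1(\Sigma_g)$. For $b=0$, each group we consider is the quotient of its counterpart with $b=1$ by $\langle T_\partial\rangle$ (if $p=1$) or by $\Delta$ (if $p=0$).

\subsection{The Johnson homomorphisms}\label{sub:johnson}
The map $\tau\colon\cI\to\ext^3H$ is equivariant and kills separating twists \cite{JohnsonHom}. Suppose that a bounding pair $\gamma\cup\gamma'$ bounds a subsurface $X$ missing the marked disk. Orient $\gamma$ as part of $\partial X$, let $x=[\gamma]$, and write $H_1(X)=B\oplus\Z x$. Then $\tau(T_\gamma T_{\gamma'}^{-1})=\omega_B\wedge x$. Pushing the marked disk around a loop of class $x$ has image $\pm\omega\wedge x$. Hence $\Delta\cap\cK=\langle T_\partial\rangle[\Delta,\Delta]$.

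By \cite[Lemma 2.5]{MoritaCasson}, the image $\tau(\HI)$ is $U:=L\wedge\ext^2H$. The map $J$ induces an isomorphism $H_1(IA_g;\Z)\cong\ext^2V\otimes V^*$ (Cohen--Pakianathan, Farb, Kawazumi; see \cite{Pettet}). On $\HI$, the composition $J\circ\alpha$ is, up to sign, $\tau$ followed by the projection
\[U\to U/(H\wedge\ext^2L)\cong\ext^2V\otimes V^*.\]

The homomorphism $\sigma$ of \cite{JohnsonBCJ} takes values in the $\mathbb F_2$-algebra on symbols $\bar x$, for $x\in H$, with relations $\bar x^2=\bar x$ and $\overline{x+y}=\bar x+\bar y+\omega(x,y)$. The squarefree monomials in the $\bar a_i$ and $\bar b_i$ form a basis. If $\delta$ cuts off a subsurface that misses the marked disk and has symplectic basis $x_i,y_i$, then $\sigma(T_\delta)=\sum\bar x_i\bar y_i$. When $b=0$, the restriction of $\sigma$ to the Johnson kernel is obtained by reducing modulo $\sigma(T_\partial)=\sum\bar a_i\bar b_i$.

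\subsection{The bracket map}\label{sub:bracket}
Embed $\ext^4H_\Q$ in $\Sym^2(\ext^2H_\Q)$ by
\[w\wedge x\wedge y\wedge z\mapsto(w\wedge x)(y\wedge z)-(w\wedge y)(x\wedge z)+(w\wedge z)(x\wedge y),\]
and let $D$ be the quotient. We write $[Y]\wedge[Y']$ for products in $\ext^2(\ext^3H_\Q)$. Define $c\colon\ext^2(\ext^3H_\Q)\to\Sym^2(\ext^2H_\Q)$ by
\begin{equation}\label{eq:c}
c([x_1\wedge x_2\wedge x_3]\wedge[y_1\wedge y_2\wedge y_3])=\sum_{i,j\in\Z/3}\omega(x_i,y_j)\,(x_{i+1}\wedge x_{i+2})(y_{j+1}\wedge y_{j+2}).
\end{equation}
Let $\br$ be $c$ followed by the projection to $D$. The second Johnson homomorphism $\tau_2\colon\cK\to D$ is equivariant and kills $[\cI,\cK]$. Suitably normalized, it satisfies $\tau_2([f,h])=\br([\tau f]\wedge[\tau h])$ for $f,h\in\cI$. Moreover, $\tau_2(T_\partial)$ is a nonzero multiple of $\omega\cdot\omega$. See \cite{MoritaCasson,MoritaLinear,Faes}.

\subsection{Cup products}\label{sub:cup}
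For a group $G$ with lower central series $\gamma_kG$, put $\gr_2(G):=(\gamma_2G/\gamma_3G)\otimes\Q$. The five term sequence \cite{Stallings} of $G\to H_1(G)$ gives an exact sequence
\[H_2(G;\Q)\to\ext^2H_1(G;\Q)\to\gr_2(G)\to0,\]
in which the second map is the commutator. If $H_1(G;\Q)$ is finite dimensional, then the first map is dual to the cup product, so $\ker(\cup)\cong\gr_2(G)^*$. For a normal subgroup $G'$, the space $\gr_2(G/G')$ is the quotient of $\gr_2(G)$ by the span of $G'\cap\gamma_2G$.

\section{Relations in the Luft--Torelli group}\label{sec:relations}

We study the abelian group
\[N:=\LI/[\HI,\LI].\]
The conjugation action of $\cH$ on $N$ factors through $P$, and both $\tau$ and $\sigma$ are defined on $N$.

\subsection{Generators}
A separating meridian $\delta$ determines an admissible $B$, namely the homology of the side that misses the marked disk. A meridian bounding pair $(\gamma,\gamma')$ determines $H_1(X)=B\oplus\Z x$ and $x$ as in Section \ref{sub:johnson}. Here $B$ is admissible and $x$ is primitive in $L\cap B^\perp$. All such data occur, because $P$ is transitive on adapted bases. The following is a form of \cite[Lemma 14.3]{Holden}, which adapts \cite{JohnsonConj}.

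\begin{lemma}\label{lem:conj}
The class $s(B)\in N$ of $T_\delta$ depends only on $B$. The class $\beta(B;x)\in N$ of $T_\gamma T_{\gamma'}^{-1}$ depends only on $B\oplus\Z x$ and $x$.
\end{lemma}

\begin{proof}
Cutting along the disks bounded by the curves gives two handlebodies. So two configurations of the same type and genus differ by an element of $\cH$. We show that every $\phi\in P$ preserving the data is induced by an element of $\cH$ preserving the curves. It then follows that configurations with the same data differ by an element of $\HI$.

For $\delta$, apply the equality $\Psi(\cH)=P$ to the two handlebodies, using homeomorphisms that fix all distinguished disks.

For $(\gamma,\gamma')$, the lattice $x^\perp/\Z x$ is the orthogonal sum of the boundary homologies of the two handlebodies. The map $\phi$ preserves both summands and their Lagrangians. As before, we may correct $\phi$ so that it acts trivially on $x^\perp/\Z x$. Choose $z$ with $\omega(z,x)=1$. Up to a power of $\Psi(T_\gamma)$, the map $\phi$ is now determined by the class of $\phi(z)-z$ in $x^\perp/\Z x$. Every class is realized by pushing the two copies of the disk bounded by $\gamma$ around loops on the boundaries of the two handlebodies.
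\end{proof}

\subsection{Lantern relations}

\begin{lemma}\label{lem:rel}
The following hold in $N$, where $B,B_1,B_2$ are admissible and $B_1\perp B_2$.
\begin{enumerate}
\item $\beta(B;-x)=-\beta(B;x)$.
\item $\beta(B_1\oplus B_2;x)=\beta(B_1;x)+\beta(B_2;x)$.
\item If $(x,y)$ is a partial basis of $L\cap B^\perp$, then $2s(B)=0$ and
\[\beta(B;x)+\beta(B;y)=\beta(B;x+y)+s(B).\]
\item If $B_1\oplus B_2\neq H$, then $s(B_1\oplus B_2)=s(B_1)+s(B_2)$.
\item Suppose that $B$ has genus $2$, that $(x_1,x_2)$ is a basis of $L\cap B$, and that $x_3=-x_1-x_2$. Write $B\cap x_i^\perp=A_i\oplus\Z x_i$. Then $\sum_i\beta(A_i;x_i)=-s(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging $\gamma$ and $\gamma'$ gives (1). The identity $T_{\gamma}T_{\gamma''}^{-1}=(T_{\gamma}T_{\gamma'}^{-1})(T_{\gamma'}T_{\gamma''}^{-1})$ gives (2).

For the other parts, we build $\mathcal V$ by gluing handlebodies to a ball along four disks. The complement of these disks in the boundary of the ball is a four-holed sphere. Its essential curves are all meridians. By $P$-equivariance, it is enough to check each relation for one configuration of each genus.

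Call the four boundary curves $\delta,\gamma_1,\gamma_2,\gamma_3$. The lantern relation can be written as
\begin{equation}\label{eq:lantern}
T_\delta=(T_{\gamma_1'}T_{\gamma_1}^{-1})(T_{\gamma_2'}T_{\gamma_2}^{-1})(T_{\gamma_3'}T_{\gamma_3}^{-1}),
\end{equation}
where $\gamma_i'$ separates $\delta\cup\gamma_i$ from the other two boundary curves.

For (3), glue a handlebody with boundary homology $B$ along $\delta$. Glue one handlebody, carrying the marked disk, along all three $\gamma_i$. With their boundary orientations, the $\gamma_i$ have classes $x$, $y$ and $-x-y$. So \eqref{eq:lantern} reads $-s(B)=\beta(B;x)+\beta(B;y)-\beta(B;x+y)$. Replacing $(x,y)$ by $(-x,-y)$ and using (1) shows that $2s(B)=0$.

For (5), glue a ball along all three $\gamma_i$, and glue a handlebody of genus $g-2$, carrying the marked disk, along $\delta$. Let $x_i$ be the class of $\gamma_i$, oriented from the side of the second ball. Then $\gamma_i\cup\gamma_i'$ bounds a genus one subsurface with homology $B\cap x_i^\perp$, and \eqref{eq:lantern} gives (5).

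For (4), call the boundary curves $\delta_1,\delta_2,\gamma,\gamma'$. Glue a handlebody with boundary homology $B_i$ along $\delta_i$. Glue one handlebody, carrying the marked disk, along both $\gamma$ and $\gamma'$. The lantern relation is
\[T_{\delta_1}T_{\delta_2}T_\gamma T_{\gamma'}=T_{\delta_{12}}T_{\eta_1}T_{\eta_2},\]
where $\delta_{12}$ surrounds $\delta_1\cup\delta_2$ and $\eta_i$ surrounds $\delta_i\cup\gamma$. Note that $\eta_2$ also surrounds $\delta_1\cup\gamma'$. With $x=[\gamma]$, the classes of $T_\gamma T_{\eta_1}^{-1}$ and $T_{\gamma'}T_{\eta_2}^{-1}$ are therefore $\beta(B_1;x)$ and $\beta(B_1;-x)$. They cancel by (1).
\end{proof}

\section{Determination of $N$}\label{sec:N}

Let $N_0\subset N$ be generated by the $s(A)$ with $A$ of genus one. By Lemma \ref{lem:rel}(3), we have $2N_0=0$. The goal of this section is the following.

\begin{proposition}\label{prop:N}
The map $\tau$ induces an isomorphism $N/N_0\cong H\wedge\ext^2L$. The map $\sigma$ is injective on $N_0$, and $N_0\cong(\Z/2)^{(3g^2+g)/2}$.
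\end{proposition}

\subsection{Two algebraic lemmas}
Let $\Lambda$ be a lattice of rank at least $2$ and let $M$ be an abelian group.

\begin{lemma}\label{lem:extend}
Let $f$ be an $M$-valued function on the primitive vectors of $\Lambda$. Suppose that $f(-x)=-f(x)$, and that $f(x+y)=f(x)+f(y)$ for every partial basis $(x,y)$. Then $f$ extends to a homomorphism $\Lambda\to M$.
\end{lemma}

\begin{proof}
Take the homomorphism that agrees with $f$ on one basis. The set of bases on which the two maps agree is closed under elementary operations, so it contains every basis.
\end{proof}

\begin{lemma}\label{lem:key}
Let $M_0\subset M$ be a subgroup with $2M_0=0$. For each $y\in\Lambda$, let $f_y\colon\Lambda\to M$ be a homomorphism and let $t_y\in M_0$. Assume that
\[f_{y+x}(x)-f_y(x)=t_{y+x}-t_y\qquad\text{for all $y$ and all primitive $x$.}\]
Then $y\mapsto t_y-t_0$ is a homomorphism, and $d(y,x):=f_y(x)-f_0(x)$ is bilinear and alternating modulo $M_0$.
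\end{lemma}

\begin{proof}
The function $d$ is linear in its second variable. For primitive $x$ we have $d(y+x,x)=d(y,x)+t_{y+x}+t_y$, and in particular $d(x,x)=t_x+t_0$. Let $(x,z)$ be a partial basis. Expanding $d(x+z,x+z)$ in its second variable gives
\[d(x,z)+d(z,x)=t_0+t_x+t_z+t_{x+z}=:q(x,z).\]
The same formula for the partial basis $(x,x+z)$ gives
\[q(x,x+z)=d(x,x)+d(x,z)+d(z,x)+t_{x+z}+t_z=2q(x,z)=0.\]
Every partial basis has the form $(x,x+z)$, so $q$ vanishes on all of them.

The hypothesis is invariant under translation of $y$. Hence $t_{y+x}-t_y$ is unchanged when we add to $y$ any $z$ for which $(x,z)$ is a partial basis. These $z$ generate $\Lambda$. So $t_{y+x}-t_y$ is independent of $y$ for every primitive $x$, which proves the first claim.

Modulo $M_0$ we have $d(y+x,x)=d(y,x)$ for primitive $x$, and hence for all $x$. Thus $d(x,x)=0$ and $d(x,z)+d(z,x)=d(x+z,x+z)=0$ for all $x$ and $z$. So $d$ is also linear in its first variable.
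\end{proof}

\subsection{Linearity}
Call $a\in H$ \emph{unimodular} if its image in $V$ is primitive. For such $a$, put $L_a:=L\cap a^\perp$, which has rank $g-1\geq2$. Call $b\in L$ \emph{dual to $a$} if $\omega(a,b)=1$. Then $L=\Z b\oplus L_a$, and $\langle a,b\rangle$ is admissible. We write $s(a,b)$ and $\beta(a,b;x)$ for $s(\langle a,b\rangle)$ and $\beta(\langle a,b\rangle;x)$. By Theorem \ref{thm:pitsch} and Lemma \ref{lem:rel}(2), the $\beta(a,b;x)$ generate $N$.

By Lemmas \ref{lem:rel}(1,3) and \ref{lem:extend}, there is a homomorphism $e(a,b;-)\colon L_a\to N$ with
\[e(a,b;x)=\beta(a,b;x)+s(a,b)\qquad\text{for primitive $x$.}\]
Lemma \ref{lem:conj} gives
\begin{equation}\label{eq:slide}
\beta(a+x,b;x)=\beta(a,b;x)=\beta(a,b+x;x).
\end{equation}

\begin{lemma}\label{lem:b}
For each unimodular $a$, there are unique homomorphisms
\[s_a\colon L\to N_0\qquad\text{and}\qquad\beta_a\colon\ext^2L\to N/N_0\]
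with $s_a(b)=s(a,b)$ and $\beta_a(b\wedge x)=\beta(a,b;x)$ for all $b$ dual to $a$ and all primitive $x\in L_a$. They satisfy $s_{-a}=-s_a$ and $\beta_{-a}=-\beta_a$.
\end{lemma}

\begin{proof}
Fix $b$ dual to $a$. The other dual vectors are the $b+y$ with $y\in L_a$. By \eqref{eq:slide}, Lemma \ref{lem:key} applies on $L_a$ to $f_y=e(a,b+y;-)$ and $t_y=s(a,b+y)$. For $x,y\in L_a$, define
\[s_a(b)=t_0,\qquad s_a(y)=t_y-t_0,\qquad\beta_a(b\wedge x)=f_0(x),\qquad\beta_a(y\wedge x)=d(y,x).\]
These maps have the required values. They are unique because the dual vectors span $L$ and the corresponding $b\wedge x$ span $\ext^2L$. The last claim follows from $\langle-a,-b\rangle=\langle a,b\rangle$.
\end{proof}

\begin{lemma}\label{lem:a}
For each unimodular $a$, there are a bilinear map $s_a'\colon L\times L\to N_0$ and a homomorphism $\beta_a'\colon\ext^3L\to N/N_0$ such that, for all $y\in L$,
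\[s_{a+y}=s_a+s_a'(y,-)\qquad\text{and}\qquad\beta_{a+y}=\beta_a+\beta_a'(y\wedge-).\]
Moreover, $s_a'(b,b)=0$ for every $b$ dual to $a$.
\end{lemma}

\begin{proof}
Fix $b$ dual to $a$ and $x\in L_a$. By \eqref{eq:slide}, Lemma \ref{lem:key} applies on $L_a$ to $f_y=e(a+y,b;-)$ and $t_y=s(a+y,b)$. Adding a multiple of $b$ to $a+y$ does not change $\langle a+y,b\rangle$. Therefore
\[s_{a+y}(b)-s_a(b)\qquad\text{and}\qquad\beta_{a+y}(b\wedge x)-\beta_a(b\wedge x)\]
are linear in $y\in L$. Both vanish at $y=b$, and the second vanishes at $y=x$.

Letting $b$ and $x$ vary, we obtain $s_a'$. We also find that $r(y,z,w):=(\beta_{a+y}-\beta_a)(z\wedge w)$ is trilinear, with $r(b,b,x)=r(x,x,b)=0$. The dual vectors span $L$, and $L=\Z b\oplus L_a$. So for each $w\in L$, the quadratic map $y\mapsto r(y,y,w)$ vanishes on $L_a$ and on $b+L_a$. It therefore vanishes on $L$, and $r$ is alternating.
\end{proof}

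Call $(a,a')$ an \emph{isotropic pair} if $\omega(a,a')=0$ and the images of $a$ and $a'$ form a partial basis of $V$.

\begin{lemma}\label{lem:add}
For an isotropic pair $(a,a')$, we have
\[s_{a+a'}=s_a+s_{a'},\qquad\beta_{a+a'}=\beta_a+\beta_{a'},\qquad\beta_a'=\beta_{a'}'.\]
In addition, $s_a'(y,-)=s_{a'}'(y,-)$ for all $y\in L_a\cap L_{a'}$.
\end{lemma}

\begin{proof}
Choose any $b\in L_{a'}$ dual to $a$ and any $b'\in L_a$ dual to $a'$. There are two orthogonal decompositions
\[B:=\langle a,b\rangle\oplus\langle a',b'\rangle=\langle a+a',b\rangle\oplus\langle a',b'-b\rangle.\]
Applying Lemma \ref{lem:rel}(4) to both shows that $s_{a+a'}-s_a-s_{a'}$ kills $b$. By symmetry it kills $b'$. The possible choices of $b$ and $b'$ span $L$, so this map is zero.

Put $\varepsilon:=\beta_{a+a'}-\beta_a-\beta_{a'}$. In the same way, Lemma \ref{lem:rel}(2) shows that $\varepsilon$ kills $b\wedge x$ and $b'\wedge x$ for all $x\in L_a\cap L_{a'}$. Varying $b$, we see that it also kills $\ext^2(L_a\cap L_{a'})$. Now apply Lemma \ref{lem:rel}(5) with $(x_1,x_2,x_3)=(b',-b,b-b')$. Since $s(B)\in N_0$, we get
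\[0=\beta_a(b\wedge b')+\beta_{a'}(b'\wedge(-b))+\beta_{a+a'}(b\wedge(b-b'))=-\varepsilon(b\wedge b').\]
Hence $\varepsilon=0$.

For $y\in L_{a'}$, the pair $(a+y,a')$ is also isotropic. Comparing the additivity formulas for the two pairs gives
\[s'_{a+a'}(y,-)=s'_a(y,-)\qquad\text{and}\qquad\beta'_{a+a'}(y\wedge-)=\beta'_a(y\wedge-).\]
Since $L_{a'}\wedge\ext^2L=\ext^3L$, we have $\beta'_{a+a'}=\beta'_a$. Exchanging $a$ and $a'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Fix an adapted basis and put $V_0:=\langle a_1,\dots,a_g\rangle$. Every partial basis $(a,a')$ of $V_0$ is an isotropic pair. By Lemmas \ref{lem:add} and \ref{lem:extend}, the map $a\mapsto\beta_a$ extends linearly to $V_0$. Any two primitive vectors of $V_0$ are joined by a chain of partial bases, so $\beta':=\beta'_a$ is the same for all of them. Together these maps define a homomorphism
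\[F\colon H\wedge\ext^2L=(V_0\otimes\ext^2L)\oplus\ext^3L\to N/N_0.\]
By Lemma \ref{lem:a}, we have $F(a\wedge\xi)=\beta_a(\xi)$ for every unimodular $a\in H$. In particular $F(a\wedge b\wedge x)=\beta(a,b;x)$, so $F$ is onto. These elements $a\wedge b\wedge x$ span the domain of $F$, and $\tau(\beta(a,b;x))=a\wedge b\wedge x$. Thus $\tau\circ F$ is the identity, which proves the first claim.

Every unimodular $a$ lies in a Lagrangian complement of $L$. Such a complement has a basis $a_i+y_i$ with $y_i\in L$. By Lemmas \ref{lem:add} and \ref{lem:extend}, the map $s_a$ is an integer combination of the maps $s_{a_i+y_i}$. So $N_0$ is generated by the elements $s_{a_i}(b_j)$ and $s'_{a_i}(b_j,b_k)$.

By Lemma \ref{lem:add}, the element $n_{jk}:=s'_{a_i}(b_j,b_k)$ is the same for all $i\neq j$. Let $i,j,k$ be distinct. Evaluating $s'_{a_i}(b,b)=0$ at $b=b_i$, at $b=b_i+b_k$ and at $b=b_i+b_j+b_k$ gives
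\[s'_{a_i}(b_i,b_i)=0,\qquad s'_{a_i}(b_i,b_k)=n_{ki}+n_{kk},\qquad n_{jk}=n_{kj}.\]
Since $g\geq3$, any two indices can be completed to such a triple. So $N_0$ is generated by the $g^2$ elements $s_{a_i}(b_j)$ and the $g(g+1)/2$ elements $n_{jk}$ with $j\leq k$.

The map $b\mapsto\bar b$ is additive on $L$, so $\sigma(s_a(b))=\bar a\bar b$ for all $b\in L$. Our generators therefore map to $\bar a_i\bar b_j$, to $\bar b_j\bar b_k$ for $j<k$, and to $\bar b_j$. These monomials are linearly independent. Since $2N_0=0$, the second claim follows.
\end{proof}

\section{Determination of $H_1(\HI_{g,p}^b;\Z)$}\label{sec:H1}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The extension $1\to\LI\to\HI\to IA_g\to1$ gives an exact sequence
\begin{equation}\label{eq:five}
H_2(\HI;\Z)\to H_2(IA_g;\Z)\to N\to H_1(\HI;\Z)\to H_1(IA_g;\Z)\to0.
\end{equation}
By Proposition \ref{prop:N}, the pair $(\tau,\sigma)$ is injective on $N$. Hence $N$ injects into $H_1(\HI;\Z)$.

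Suppose that $m\in H_1(\HI;\Z)$ satisfies $\tau(m)=0$. Then $J(\alpha(m))=0$, so $m\in N$. Proposition \ref{prop:N} now shows that $m\in N_0$. We obtain an exact sequence
\[0\to N_0\to H_1(\HI;\Z)\xrightarrow{\tau}U\to0,\]
which splits because $U$ is free abelian. Here $N_0$ is the image of $\HK$, so $\sigma$ identifies it with $\sigma(\HK)$. The pair $(\tau,\sigma)$ is injective on $H_1(\HI;\Z)$ and factors through $H_1(\cI;\Z)$. This proves the case $b=1$.

For $b=0$, we divide $H_1(\HI;\Z)$ and $H_1(\cI;\Z)$ by the images of the same subgroup of $\HI$, namely $\langle T_\partial\rangle$ or $\Delta$. So injectivity is preserved. Since $\Delta\cap\cK=\langle T_\partial\rangle[\Delta,\Delta]$, the image of either subgroup meets $N_0$ in the group generated by $[T_\partial]$. This has order two because $\sigma(T_\partial)\neq0$. The quotient is therefore an extension of $U$ or $U/(\omega\wedge H)$ by $N_0/\langle[T_\partial]\rangle$. Both $U$ and $U/(\omega\wedge H)$ are free abelian, so the extension splits.
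\end{proof}

\begin{corollary}\label{cor:mod2}
For $g\geq3$, the map $\sigma$ induces an isomorphism $H_1(\HI_g^1;\mathbb F_2)\cong\sigma(\HI_g^1)$.
\end{corollary}

\begin{proof}
The source has dimension $\binom{2g}3-\binom g3+\frac{3g^2+g}2=\frac{7g^3+5g}6$. By \cite{HoldenBCJ}, so does the target.
\end{proof}

\section{Upper bound on $\ker(\cup)$ for $\HI_g^1$}\label{sec:upper}

In this section and the next, $H,L,V,U$ stand for their rationalizations, and adapted bases and admissible subspaces are taken over $\Q$. A fixed adapted basis gives an action of $\GL_g$ on $H=V\oplus L$. It also grades tensors by the number of letters $b_i$, which we call the \emph{degree}. Let $R$ be the image of $\tau_*\colon H_2(\HI;\Q)\to\ext^2U$. We prove the following.

\begin{proposition}\label{prop:R}
For $g\geq3$, we have $R=\ker(\br\colon\ext^2U\to D)$.
\end{proposition}

The inclusion $R\subset\ker(\br)$ holds because $\br$ factors through $\gr_2(\HI)$.

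\subsection{Abelian cycles}
If $f,h\in\HI$ commute, then $[\tau f]\wedge[\tau h]\in R$. Suppose that a separating meridian cuts off a handlebody with boundary homology $B$. Pushing this handlebody around a simple closed curve of class $x$ on the other side gives a bounding pair map in $\HI$ with image $\pm\omega_B\wedge x$. We use three commuting pairs of pushes.
\begin{itemize}
\item Push handles $1$ and $2$ along parallel curves of class $a_3$.
\item If $g\geq4$, push handles $1$ and $2$ along disjoint curves of classes $a_3$ and $a_4$.
\item Push handle $1$ along $a_2$, and push handles $1$ and $2$ together along $a_3$.
\end{itemize}
These show that $R$ contains
\begin{equation}\label{eq:cycles}
[\omega_1\wedge a_3]\wedge[\omega_2\wedge a_3],\qquad[\omega_1\wedge a_3]\wedge[\omega_2\wedge a_4],\qquad[\omega_1\wedge a_2]\wedge[(\omega_1+\omega_2)\wedge a_3].
\end{equation}
The space $R$ is invariant under the Zariski closure of $P$, which contains $\Sym^2(L)\rtimes\SL_g(\Q)$. Two adapted bases differ by an element of this group and a diagonal matrix, and diagonal matrices only rescale the vectors \eqref{eq:cycles}. So these vectors lie in $R$ for every adapted basis.

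\begin{lemma}\label{lem:dense}
Let $B$ be admissible of genus at least $2$. Suppose that a bilinear map on $B$ vanishes on all $(x,y)$ such that $\omega(x,y)=0$ and the images of $x,y$ in $V$ are independent. Then it vanishes whenever $\omega(x,y)=0$.
\end{lemma}

\begin{proof}
If $x\notin L$, then $B\cap x^\perp$ surjects onto $B/(B\cap L)$. So it is spanned by vectors whose images are independent of the image of $x$. This settles the case $x\notin L$. If $x\in L$, write $x$ as a sum of vectors of $B\cap y^\perp$ that are not in $L$.
\end{proof}

An \emph{orthogonal pair} is a pair $(Y,Y')$ of decomposable elements of $\ext^3H$ whose $3$-planes $\Pi,\Pi'$ are $\omega$-orthogonal and each meet $L$ nontrivially.

\begin{lemma}\label{lem:orth}
For every orthogonal pair, $[Y]\wedge[Y']\in R$.
\end{lemma}

\begin{proof}
Call a $3$-plane \emph{generic} if it contains a vector of $L$ outside the radical of $\omega$ on that plane. Suppose first that $\Pi$ and $\Pi'$ are generic. Then $Y=\omega_A\wedge x$ and $Y'=\omega_{A'}\wedge y$, where $A\perp A'$ are admissible of genus one, $x,y\in(A\oplus A')^\perp$, and $\omega(x,y)=0$. If $g\geq4$, use the second vector in \eqref{eq:cycles} and Lemma \ref{lem:dense}. If $g=3$, then $x$ and $y$ are proportional. The first vector in \eqref{eq:cycles} settles the case $x\notin L$, and the case $x\in L$ follows by Zariski density.

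Now let $g\geq4$ and fix $\Pi$. We have $\dim(L\cap\Pi^\perp)=g-3+\dim(L\cap\Pi)$. So $L\cap\Pi^\perp$ is not contained in $\Pi$, and it pairs nontrivially with $\Pi^\perp$. Hence the triples spanning generic planes are Zariski dense in $(L\cap\Pi^\perp)\times\Pi^\perp\times\Pi^\perp$. For fixed $\Pi$, it is therefore enough to treat generic $\Pi'$. Applying this reduction once to each member of the pair returns us to the first case.

Finally let $g=3$, so that $\Pi'=\Pi^\perp$. Then $Y'$ is a multiple of $\star Y$, where $\star$ is the symplectic star operator on $\ext^3H$. If $\Pi=A\oplus\Q x$ is generic, then $\Pi^\perp$ has radical $\Q x$. The space $L\cap\Pi^\perp$ has dimension $1$ if $x\notin L$ and dimension $2$ if $x\in L$, so $\Pi^\perp$ is generic too. For $Y=b\wedge y\wedge z$, the vector $[Y]\wedge[\star Y]$ is polynomial in $(b,y,z)\in L\times H\times H$. It lies in $R$ on a dense set, and hence always.
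\end{proof}

\subsection{The kernel of $c$}

\begin{lemma}\label{lem:kerc}
The kernel of $c$ on $\ext^2U$ is spanned by the $[Y]\wedge[Y']$ for orthogonal pairs $(Y,Y')$. In particular, it lies in $R$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:c} also defines a map $\ext^3H\otimes\ext^3H\to\ext^2H\otimes\ext^2H$, which takes antisymmetric tensors to symmetric ones. It is enough to show that the kernel of this map on $U\otimes U$ is spanned by the $Y\otimes Y'$ for orthogonal pairs.

Call the indices $1,\dots,g$ \emph{low} and the indices $g+1,\dots,2g$ \emph{high}. Choose a basis $e_1,\dots,e_{2g}$ of $H$ whose low members span $L$, and define $e^j$ by $\omega(e_i,e^j)=\delta_{ij}$. The high $e^j$ span $L$. So $U\otimes U$ has a basis of tensors $e_I\otimes e^J$, where $I$ contains a low index and $J$ contains a high index.

The map $c$ preserves $I_0:=I\setminus J$ and $J_0:=J\setminus I$, so we fix these disjoint sets. Put $k=3-|I_0|$, and let $\Omega$ be the complement of $I_0\cup J_0$. For a $k$-subset $K\subset\Omega$, identify $(e_{I_0}\wedge e_K)\otimes(e^{J_0}\wedge e^K)$ with the monomial $\prod_{i\in K}z_i$. Then $c$ becomes the operator $\sum_i\partial/\partial z_i$ on squarefree polynomials of degree $k$. Since $n:=|\Omega|\geq2k$, its kernel has dimension $\binom nk-\binom n{k-1}$.

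We use the classical noncrossing basis of this kernel. A \emph{diagram} consists of $k$ disjoint noncrossing arcs $i<j$ in $\Omega$, with no unmatched point under an arc. Its polynomial is the product of $z_i-z_j$ over its arcs, and this lies in the kernel. A diagram is determined by its right endpoints. Their product is the leading monomial when variables of larger index are taken to be larger. So the polynomials are independent. They form a basis because the number of diagrams is the ballot number $\binom nk-\binom n{k-1}$.

Let $\xi\in U\otimes U$ lie in this kernel, and expand it in diagrams. Suppose that $I_0$ has no low index. Then $\xi$ vanishes when the low variables are set to zero. This substitution kills every diagram having an arc with two low endpoints. In any other diagram all right endpoints are high, so these diagrams keep their leading monomials and remain independent. Thus every diagram occurring in $\xi$ has an arc with two low endpoints. Symmetrically, if $J_0$ has no high index, then every diagram occurring in $\xi$ has an arc with two high endpoints.

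For a diagram occurring in $\xi$, choose a parameter $t_{ij}$ for each arc and put
\[Y=e_{I_0}\wedge\bigwedge_{\text{arcs}}(e_i+t_{ij}e_j),\qquad Y'=e^{J_0}\wedge\bigwedge_{\text{arcs}}(t_{ij}e^i-e^j).\]
The two planes are orthogonal, and both meet $L$ by the previous paragraph. The coefficient of $\prod t_{ij}$ in $Y\otimes Y'$ is the polynomial of the diagram. So this polynomial lies in the required span.
\end{proof}

\subsection{The intersection with $\ext^4H$}
The weight zero space of $\Sym^2(\ext^2H)$ has a basis consisting of the $w_{ij}:=\omega_i\cdot\omega_j$ and, for $i\neq j$, the elements
\[u_{ij}:=(a_i\wedge a_j)(b_i\wedge b_j),\qquad v_{ij}:=(a_i\wedge b_j)(a_j\wedge b_i).\]
All three families are symmetric in $i$ and $j$. The element $\omega_i\wedge\omega_j\in\ext^4H$ embeds as $w_{ij}-u_{ij}-v_{ij}$. The weight zero space of $\ext^2U$ is spanned by the three kinds of vectors below, in which $i,j,k$ are distinct. From \eqref{eq:c} we get
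\begin{equation}\label{eq:zero}
\begin{aligned}
c([\omega_i\wedge a_j]\wedge[\omega_k\wedge b_j])&=w_{ik},\\
c([\omega_i\wedge a_j]\wedge[\omega_i\wedge b_j])&=w_{ii}+u_{ij}+v_{ij},\\
c([a_i\wedge a_j\wedge b_k]\wedge[b_i\wedge b_j\wedge a_k])&=-u_{ij}-v_{ik}-v_{jk}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ext4}
We have $c(\ext^2U)\cap\ext^4H\subset c(R)$.
\end{lemma}

\begin{proof}
Define a functional $\varphi$ on $\Sym^2(\ext^2H)$ that vanishes on nonzero weights and satisfies
\[\varphi(w_{ii})=\varphi(v_{ij})=1,\qquad\varphi(u_{ij})=-2,\qquad\varphi(w_{ij})=0\qquad(i\neq j).\]
It kills $c(\ext^2U)$ by \eqref{eq:zero}, and $\varphi(\omega_i\wedge\omega_j)=1$. Also, $c(\ext^2U)$ has no component of degree $0$. So the intersection in question lies in $(L\wedge\ext^3H)\cap\ker(\varphi)$. This space is spanned by the differences of the monomials $\omega_i\wedge\omega_j$ and by the remaining basis monomials of positive degree.

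The image under $c$ of the third vector in \eqref{eq:cycles} is
\[(a_1\wedge a_2)(b_1\wedge a_3)-(a_1\wedge a_3)(b_1\wedge a_2)-(a_1\wedge b_1)(a_2\wedge a_3)=-\,a_1\wedge b_1\wedge a_2\wedge a_3.\]
By Lemma \ref{lem:dense}, it follows that $c(R)$ contains $\omega_A\wedge x\wedge y$ whenever $A$ is admissible of genus one and $x,y\in A^\perp$ are orthogonal.

Take $A=\langle a_i,b_i\rangle$. We obtain all monomials $\omega_i\wedge x\wedge y$ in which the basis vectors $x$ and $y$ have different indices. With $x=a_j+a_k$ and $y=b_j-b_k$, we then obtain $\omega_i\wedge(\omega_j-\omega_k)$. These span all differences of the $\omega_i\wedge\omega_j$. Finally, let $z,b_i,x,y$ be basis vectors with four different indices. Comparing $A=\langle a_i+z,b_i\rangle$ with $A=\langle a_i,b_i\rangle$ gives $z\wedge b_i\wedge x\wedge y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
Let $\xi\in\ext^2U$ satisfy $\br(\xi)=0$, so that $c(\xi)\in\ext^4H$. By Lemma \ref{lem:ext4}, there is an $r\in R$ with $c(\xi-r)=0$. Lemma \ref{lem:kerc} then gives $\xi-r\in R$.
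\end{proof}

\section{Determination of $\ker(\cup)$ for $\HI_{g,p}^b$}\label{sec:cup}

Put $E:=\br(\ext^2U)$. By Theorem \ref{thm:A} and Proposition \ref{prop:R}, the map $\tau_2$ induces an isomorphism $\gr_2(\HI)\cong E$.

\subsection{Module decomposition}
As a $\GL(H)$ representation, $D$ is the Schur functor $\mathbb S_{22}(H)$. The Littlewood--Richardson rule \cite{FH} gives its graded pieces:
\begin{align*}
D_0&=\mathbb S_{22}V=[22;0],\\
D_1&=\mathbb S_{21}V\otimes L=[21;1]\oplus[11;0]\oplus[2;0],\\
D_2&=(\Sym^2V\otimes\Sym^2L)\oplus(\ext^2V\otimes\ext^2L)=[2;2]\oplus[11;11]\oplus2\,[1;1]\oplus2\,[0;0],\\
D_3&=V\otimes\mathbb S_{21}L=[1;21]\oplus[0;11]\oplus[0;2],\\
D_4&=\mathbb S_{22}L=[0;22].
\end{align*}

\begin{proposition}\label{prop:E}
For $g\geq3$, we have $E=[21;1]\oplus[11;0]\oplus D_2\oplus D_3\oplus D_4$.
\end{proposition}

\begin{proof}
The space $E$ is a graded $\GL_g$ subrepresentation of $D$, and it has no component of degree $0$.

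\emph{Degree $2$.} Work in $D/E$. The first line of \eqref{eq:zero} gives $w_{ij}=0$ for $i\neq j$, and so $u_{ij}=-v_{ij}$. The second line then gives $w_{ii}=0$, and the third gives $v_{ij}=v_{ik}+v_{jk}$. Adding to this the same equation with $j$ and $k$ exchanged gives $v_{jk}=0$. So $D/E$ has no weight zero vectors. Every irreducible summand of $D_2$ has such a vector, since the center of $\GL_g$ acts trivially on it. Hence $D_2\subset E$.

\emph{Degrees $3$ and $4$.} The derivation with $a_i\mapsto b_i$ and $b_i\mapsto0$ preserves $U$, and hence $E$. It is the lowering operator of an $\mathfrak{sl}_2$ action in which $D_k$ has weight $4-2k$. So it maps $D_2$ onto $D_3$ and $D_3$ onto $D_4$.

\emph{Degree $1$.} We compute
\begin{align}
\br([a_1\wedge a_2\wedge b_2]\wedge[a_1\wedge a_2\wedge b_g])&=(a_1\wedge a_2)(a_1\wedge b_g),\notag\\
\br([\omega_3\wedge a_1]\wedge[\omega_3\wedge a_2])&=(a_1\wedge a_2)\cdot\omega_3.\label{eq:same}
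\end{align}
The first vector is nonzero and has the highest weight of $[21;1]$. For the second, embed $D_1$ in $V^{\otimes3}\otimes L$ by $(x\wedge y)(z\wedge b)\mapsto[[x,y],z]\otimes b$, and contract the first factor with the last. The result is $a_2\otimes a_1-a_1\otimes a_2$, so $[11;0]\subset E$.

It remains to show that $D_1\not\subset E$. The elements $t_j:=(a_1\wedge a_j)(a_1\wedge b_j)$, for $j\neq1$, form a basis of the space of weight $(2,0,\dots,0)$ in $D$. The corresponding weight space of $\ext^2U$ is spanned by the vectors
\[[a_1\wedge\omega_j]\wedge[a_1\wedge\omega_k]\qquad\text{and}\qquad[a_1\wedge a_j\wedge b_k]\wedge[a_1\wedge a_k\wedge b_j],\]
with $1,j,k$ distinct. Their brackets are $0$ and $t_j-t_k$. Hence $t_j\notin E$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:A}, the group $[\HI,\HI]$ has finite index in $\HK$. So $E$ is the span of $\tau_2(\HK)$. For $g\geq4$, the image $\tau_2(\HK)$ was first determined by Faes \cite{Faes}.
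\end{remark}

\subsection{The cases with $b=0$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use Section \ref{sub:cup}. For $\HI_g^1$, dualize Proposition \ref{prop:E}.

Since $[\HI,\HI]$ has finite index in $\HK$, we obtain $\gr_2(\HI_{g,1})$ from $E$ by dividing by the span of $\tau_2(T_\partial)$. This is the line spanned by $\omega\cdot\omega$, so we lose one trivial summand.

Likewise, $\gr_2(\HI_g)$ is the quotient of $E$ by the span of $\tau_2(\Delta\cap\cK)$. This span is the sum of $\Q\,\omega\cdot\omega$ and the image of the $\Sp(H)$-equivariant map
\[\ext^2H\to D,\qquad x\wedge y\mapsto\br([\omega\wedge x]\wedge[\omega\wedge y]).\]
The invariant line of $\ext^2H$ maps into $D^{\Sp(H)}=\Q\,\omega\cdot\omega$. Its complement is irreducible and contains $a_1\wedge a_2$. By \eqref{eq:c} and \eqref{eq:same}, the image of $a_1\wedge a_2$ is
\[(a_1\wedge a_2)\cdot\Big(\sum_{i\geq3}\omega_i-\sum_{i\geq3}\omega_i-\sum_{i\geq3}\omega_i-\omega_1-\omega_2\Big)=-(a_1\wedge a_2)\cdot\omega.\]
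This is nonzero in $D$, because it involves a monomial with a repeated letter. So we divide $E$ by a copy of
\[\ext^2H=[11;0]\oplus[1;1]\oplus[0;0]\oplus[0;11].\]
Dualizing gives Table \ref{table}.
\end{proof}

\begin{remark}
For $\HI_3$, the modules in Table \ref{table} have total dimension $78=\binom{13}2$, and $H^1(\HI_3;\Q)$ has dimension $13$. So all cup products of degree one rational classes vanish in this case.
\end{remark}

\section{Determination of $H_1$ and $\ker(\cup)$ for $\HBI_{g,p}^b$}\label{sec:HBI}

We return to integral notation and write $G:=\HBI_g^1$. We use Pettet's theorem \cite{Pettet} that
\[\gr_2(IA_g)\cong[21;1]\oplus[11;0]\qquad(g\geq3).\]
The summand $[11;0]$ is spanned by commutators of inner automorphisms, since the second Johnson homomorphism of $IA_g$ is nonzero on these. Since $\alpha(\HI)=IA_g$, there is an exact sequence
\begin{equation}\label{eq:G}
1\to\LI\to G\xrightarrow{(\alpha,\Psi)}IA_g\times\Sym^2(V^*)\to1.
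\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{The abelianization.} Let $(\gamma,\gamma')$ be a meridian bounding pair of genus one. Pushing the handle between $\gamma$ and $\gamma'$ along a curve that crosses $\gamma$ once gives $f\in\HI$ with $f(\gamma)=\gamma'$; see \cite[\S2.1]{Omori}. So $T_\gamma T_{\gamma'}^{-1}=[T_\gamma,f]$ lies in $\gamma_2G$. These maps generate $\LI$ by Theorem \ref{thm:pitsch} and telescoping. Hence $\LI\subset\gamma_2G$, and \eqref{eq:G} gives $H_1(G;\Z)\cong W$. The twist $T_\partial$ lies in $\LI$, and $\Delta$ maps onto the inner automorphisms in $IA_g$. This gives the cases with $b=0$.

\emph{The cup product.} On $\gamma_2G\subset\HI$, the map $\tau$ takes values in $H\wedge\ext^2L$, because $J\circ\alpha$ vanishes there. For $h\in G$ and $f\in\gamma_2G$, we have
\[\tau([h,f])=(\Psi(h)-1)\tau(f)\in\ext^3L.\]
So $\tau$ induces a map from $\gr_2(G)$ to the rationalization of $(H\wedge\ext^2L)/\ext^3L\cong V\otimes\ext^2L$. We claim that
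\begin{equation}\label{eq:gr2G}
(\alpha,\tau)\colon\gr_2(G)\to\gr_2(IA_g)\oplus(V\otimes\ext^2L)_\Q
\end{equation}
is an isomorphism.

By \eqref{eq:G}, the first component is onto and its kernel is spanned by the image of $\LI$. That span is a quotient of the coinvariants $(N\otimes\Q)_G$. Proposition \ref{prop:N} identifies $N\otimes\Q$ with $(H\wedge\ext^2L)_\Q$. The twist about a meridian of class $b_i$ changes $a_i\wedge b_j\wedge b_k$ by $\pm b_i\wedge b_j\wedge b_k$. So $\tau$ identifies these coinvariants with $(V\otimes\ext^2L)_\Q$, which proves the claim. Thus
\[\gr_2(G)\cong[21;1]\oplus[11;0]\oplus[1;11]\oplus[0;1].\]

The twist $T_\partial$ maps to zero under \eqref{eq:gr2G}, so the answer is the same for $\HBI_{g,1}$. The group $\Delta\cap\gamma_2G$ is the preimage of $L$ under $\Delta\to H$. It is generated by $T_\partial$, by $[\Delta,\Delta]$, and by pushes along meridians of classes $b_i$. Under \eqref{eq:gr2G}, the group $[\Delta,\Delta]$ spans $[11;0]$. The pushes map to $(0,\pm\omega\wedge b_i)$ and span $[0;1]$. Hence $\gr_2(\HBI_g)\cong[21;1]\oplus[1;11]$. Dualizing finishes the proof.
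\end{proof}

\section{Genus two and genus three}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Mess \cite{Mess} proved that $H_1(\cI_2;\Z)$ is free abelian on the unordered symplectic splittings $H=B\oplus B^\perp$, with each separating twist representing its splitting. For $n\in\Z$, the admissible sublattices $\langle a_1+nb_2,b_1\rangle$ give distinct splittings. Each is realized by a separating meridian. The twists about these meridians are therefore linearly independent in $H_1(\HI_{2,p}^b;\Q)$.

For $g\geq3$, we showed that $N$ injects into $H_1(\HI;\Z)$. By \eqref{eq:five}, the map $H_2(\HI;\Z)\to H_2(IA_g;\Z)$ is onto.

The abelianization $V$ of the group of inner automorphisms injects into $H_1(IA_g;\Z)$. So the five term sequence of $IA_g\to OA_g$ shows that $H_2(IA_g;\Z)\to H_2(OA_g;\Z)$ is onto as well. The composition $\HI\to OA_g$ factors through each $\HI_{g,p}^b$ and each $\HBI_{g,p}^b$. Hence the second homology of each of these groups surjects onto $H_2(OA_g;\Z)$. Bestvina--Bux--Margalit \cite{BBM} proved that $H_2(OA_3;\Z)$ is not finitely generated, and the last claim follows.
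\end{proof}

\end{document}
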